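# A short proof of the optimal Euclidean embedding of cluster-graph edit distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang, Tian and Wang showed that an explicit dyadic map embeds the edit metric on unlabelled $n$-vertex cluster graphs into Euclidean space with distortion at most $1662\,n^{1/4}$, and that this order is optimal. The core of their proof is an inverse-energy inequality for integer sequences, obtained by a long multiscale argument. We prove that inequality with one telescoping sum and one application of Cauchy–Schwarz at a single scale. Its constant improves from $1/63504$ to $1/54$, and the distortion bound to $49\,n^{1/4}$. We also prove every other part of the embedding theorem, so no external result is needed.

## 1. Statements and background

A *cluster graph* is a disjoint union of cliques. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, let $G_\lambda$ be the cluster graph with clique sizes $\lambda_i$. Let $\mathcal K_n$ be the set of partitions of $n$ with the metric
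$$q^*(\lambda,\mu)=\min_{\sigma\in S_n}\bigl|E(G_\lambda)\,\triangle\,\sigma E(G_\mu)\bigr|.$$
The *distortion* $\rho(f)$ of an injection $f$ is the product of the Lipschitz constants of $f$ and $f^{-1}$. Its infimum over embeddings of $\mathcal K_n$ into Hilbert space is $c_2(\mathcal K_n)$.

For a power of two $N$, the *dyadic intervals* of $[N]=\{1,\dots,N\}$ are the $2N-1$ sets $\{(j-1)h+1,\dots,jh\}$ with $h\in\{1,2,4,\dots,N\}$ and $1\le j\le N/h$. Taking $N$ to be the least power of two with $N\ge n$, define, as in [1],
$$u_\lambda(s)=\sum_{i:\,\lambda_i\ge s}\lambda_i,\qquad F_n(\lambda)=\Bigl(|I|^{-1/4}\sum_{s\in I}u_\lambda(s)\Bigr)_{I\text{ dyadic}}.$$

**Theorem 1.** *For every $n\ge2$, the map $F_n$ is injective and has dimension $2N-1<4n$. The vector $F_n(\lambda)$ is computable from $\lambda$ alone in $O(n)$ time and $O(n)$ machine words. Moreover,*
$$\tfrac15\,n^{1/4}\ \le\ c_2(\mathcal K_n)\ \le\ \rho(F_n)\ \le\ 49\,n^{1/4}.$$

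For a sequence $v$ on $[N+1]$ with $v(N+1)=0$, put
$$\mathrm{TV}(v)=\sum_{s=1}^N|v(s)-v(s+1)|,\qquad \mathcal E_h(v)=\frac1{\sqrt h}\sum_{\substack{I\text{ dyadic}\\|I|=h}}\Bigl(\sum_{s\in I}v(s)\Bigr)^2,$$
and let $\mathcal E(v)=\mathcal E_1(v)+\mathcal E_2(v)+\mathcal E_4(v)+\dots+\mathcal E_N(v)$. Thus $\|F_n(\lambda)-F_n(\mu)\|_2^2=\mathcal E(u_\lambda-u_\mu)$.

**Theorem 2.** *Let $N$ be a power of two. Let $v:[N+1]\to\mathbb Z$ be non-zero, with $v(N+1)=0$ and $v(s)-v(s+1)\in s\mathbb Z$ for all $s\in[N]$. Then for some power of two $h\le N$,*
$$\mathcal E(v)\ \ge\ \mathcal E_h(v)\ \ge\ \frac{\|v\|_1^2}{54\sqrt{\mathrm{TV}(v)}}.$$

### What was known

Liu, Wang, Tian and Wang [1, Theorems 1.1 and 1.2] proved Theorem 1 with upper bound $1662\,n^{1/4}$ and lower bound $\Omega(n^{1/4})$. They proved Theorem 2 for the total energy $\mathcal E(v)$, with $63504$ in place of $54$ and under the extra hypothesis $v(1)=0$. As they note, $c_2(\mathcal K_n)=O(n^{1/4})$ also follows from the deep embedding theorem of Chang, Naor and Ren [2], but that route says nothing about $F_n$.

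The proof in [1] is the only one I know, either of the $O(n^{1/4})$ bound for $F_n$ or of the energy inequality. For the latter it uses eleven auxiliary statements [1, 6.3–6.13]. They comprise a Whitney tiling, a Carleson stopping time, a level-set "island" estimate, a "folded-remainder" analysis of low plateaus, and a separate argument for the regime $\|v\|_1<252\,\mathrm{TV}(v)$.

### What is new

The new contribution is the proof of Theorem 2 in Section 2. It uses none of those five components and has no case distinction. It rests on one observation: **half of the $\ell_1$ mass of $v$ lies on at most $\sqrt{3\|v\|_1}$ positions.** After that, averaging at one scale finishes the proof. The better constants, the single-scale conclusion and the removal of the hypothesis $v(1)=0$ are by-products.

The substitution in Lemma 3 occurs in [1, Lemma 3.6], where it serves to compare two $\ell_1$ metrics on partitions. It is not used there for the energy inequality. Here one lemma does both jobs. The averaging step is the standard pseudo-Poincaré technique; see [4, 5].

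Sections 3 and 4 follow the plan of [1]: compare $q^*$ with $\|u_\lambda-u_\mu\|_1$, and apply Enflo's inequality [3] to a cube of partitions. Working directly with Young diagrams shortens both steps.

## 2. The inverse-energy inequality

We start with a discrete inequality of Hardy type.

**Lemma 3.** *Let $v,t:[N+1]\to\mathbb R$ vanish at $N+1$ and satisfy*
$$v(s)-v(s+1)=s\bigl(t(s)-t(s+1)\bigr)\qquad(s\in[N]).\tag{1}$$
*Then*
$$\sum_{s=1}^N|v(s)-s\,t(s)|\le\tfrac12\|v\|_1\qquad\text{and}\qquad\sum_{s=1}^N s\,|t(s)|\le\tfrac32\|v\|_1.$$

*Proof.* Put $r(s)=v(s)-s\,t(s)$. By (1), $r(s)=v(s+1)-s\,t(s+1)$. By definition, $r(s+1)=v(s+1)-(s+1)\,t(s+1)$. Eliminating $t(s+1)$ gives
$$v(s+1)=(s+1)\,r(s)-s\,r(s+1).$$
Since $r(N+1)=0$,
$$\|v\|_1\ \ge\ \sum_{s=1}^N\Bigl((s+1)|r(s)|-s\,|r(s+1)|\Bigr)\ =\ 2\sum_{s=1}^N|r(s)|.$$
This is the first inequality. The second follows from it by the triangle inequality. ∎

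**Proof of Theorem 2.** Write $L=\|v\|_1$ and $T=\mathrm{TV}(v)$. Since $v(N+1)=0$, we have $|v(s)|\le T$ for all $s$. Hence $0<L\le NT$.

*Step 1: a small set carries half the mass.* The sequence
$$t(s)=\sum_{j=s}^N\frac{v(j)-v(j+1)}{j}$$
vanishes at $N+1$ and satisfies (1). By the divisibility hypothesis it is integer-valued. Let $A=\{s:t(s)\ne0\}$. Outside $A$ we have $v(s)=v(s)-s\,t(s)$, so Lemma 3 gives $\sum_{s\notin A}|v(s)|\le L/2$. On $A$ we have $|t(s)|\ge1$, so Lemma 3 also gives
$$\tfrac12|A|^2\le\sum_{s\in A}s\le\sum_s s\,|t(s)|\le\tfrac32L.$$
Therefore
$$\sum_{s\in A}|v(s)|\ge\frac L2,\qquad |A|\le\sqrt{3L}.\tag{2}$$

*Step 2: average at one scale.* Let $h$ be the largest of $1,2,4,\dots$ with $(h-1)T\le L/6$. Then $h\le1+N/6<2N$, so $h\le N$. By maximality $2hT>L/6$, that is, $L/h<12T$.

Let $\bar v$ be obtained by replacing $v$ by its mean on each dyadic interval $I$ of length $h$. Then $\|\bar v\|_2^2=\mathcal E_h(v)/\sqrt h$. Let $T_I$ be the sum of $|v(j)-v(j+1)|$ over those $j$ with $j,j+1\in I$. For $s\in I$,
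$$|v(s)-\bar v(s)|\le\frac1h\sum_{j\in I\setminus\{s\}}|v(s)-v(j)|\le\frac{h-1}h\,T_I.$$
Summing over $s$ and $I$ gives $\|v-\bar v\|_1\le(h-1)T\le L/6$. So (2) yields $\sum_{s\in A}|\bar v(s)|\ge L/2-L/6=L/3$. By Cauchy–Schwarz,
$$\frac{L^2}9\ \le\ |A|\,\|\bar v\|_2^2\ \le\ \sqrt{\frac{3L}h}\;\mathcal E_h(v)\ \le\ 6\sqrt T\;\mathcal E_h(v).\qquad∎$$

## 3. The upper bound in Theorem 1

Let $\lambda'(s)=\#\{i:\lambda_i\ge s\}$ be the length of column $s$ of the Young diagram of $\lambda$. For partitions $\lambda,\mu$ of $n$, put
$$v=u_\lambda-u_\mu,\qquad t=\lambda'-\mu',\qquad B(\lambda,\mu)=\sum_{s=1}^N(s-1)\,|t(s)|.$$
Both $v$ and $t$ vanish at $N+1$. The number of parts of $\lambda$ equal to $s$ is $\lambda'(s)-\lambda'(s+1)$, so
$$u_\lambda(s)-u_\lambda(s+1)=s\bigl(\lambda'(s)-\lambda'(s+1)\bigr).$$
Hence $v$ and $t$ satisfy (1), and in particular $v(s)-v(s+1)\in s\mathbb Z$. Each of $u_\lambda$ and $u_\mu$ decreases monotonically from $n$ to $0$, so $\mathrm{TV}(v)\le2n$.

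The following comparison appears in [1, Lemmas 2.5, 3.5 and 3.6]. We give a direct proof.

**Lemma 4.** $\ \frac12\|v\|_1\le q^*(\lambda,\mu)\le B(\lambda,\mu)\le\frac32\|v\|_1$.

*Proof.* For the first inequality, place the two graphs on one vertex set so that they differ in $q^*(\lambda,\mu)$ edges. Let $a_z$ and $b_z$ be the sizes of the cliques containing the vertex $z$ in the two graphs. Then $u_\lambda(s)=\#\{z:a_z\ge s\}$, and likewise for $\mu$, so
$$\|v\|_1\le\sum_z\sum_s\bigl|\mathbf 1[a_z\ge s]-\mathbf 1[b_z\ge s]\bigr|=\sum_z|a_z-b_z|.$$
Now $|a_z-b_z|$ is the difference between the two degrees of $z$, so it is at most the number of differing edges at $z$. The sum is therefore at most $2q^*(\lambda,\mu)$.

For the second inequality, take the vertex set of $G_\lambda$ to be the Young diagram $Y_\lambda=\{(i,s):1\le s\le\lambda_i\}$, with two cells adjacent when they lie in the same row. Do the same for $\mu$. Align the graphs by any bijection that fixes every cell of $Y_\lambda\cap Y_\mu$. If the right endpoint of an edge of either graph lies in $Y_\lambda\cap Y_\mu$, then so does its left endpoint, and the edge belongs to both graphs. So every unmatched edge has its right endpoint in $Y_\lambda\triangle Y_\mu$. Column $s$ contains exactly $|t(s)|$ such cells, and each is the right endpoint of $s-1$ edges. Hence $q^*\le B$.

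The third inequality follows from Lemma 3. ∎

**Distortion.** Let $\lambda\ne\mu$ and $q=q^*(\lambda,\mu)>0$. By Lemma 4, $\frac23q\le\|v\|_1\le2q$. The dyadic intervals of length $h$ partition $[N]$, so $\mathcal E_h(v)\le\|v\|_1^2/\sqrt h$. Summing over $h$ gives $\mathcal E(v)\le(2+\sqrt2)\|v\|_1^2$. Together with Theorem 2 and $\mathrm{TV}(v)\le2n$, this yields
$$\frac49\cdot\frac{q^2}{54\sqrt{2n}}\ \le\ \|F_n(\lambda)-F_n(\mu)\|_2^2\ \le\ 4(2+\sqrt2)\,q^2.$$
Thus $F_n$ is injective, and
$$\rho(F_n)^2\le972\,(1+\sqrt2)\sqrt n<49^2\sqrt n.$$

**Dimension and running time.** Since $N<2n$, the dimension $2N-1$ is below $4n$. Suppose $\lambda$ is given as a list of parts or as a list of (size, multiplicity) pairs. Tabulate the multiplicities and obtain $u_\lambda$ by one pass of suffix sums. Then obtain the sum over each longer dyadic interval by adding the sums over its two halves. This takes $O(n)$ operations on $O(n)$ integers, each at most $n^2$. As in [1], each coordinate is represented exactly, as one of these integers times its known weight $|I|^{-1/4}$.

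## 4. The lower bound in Theorem 1

For $x\in\{0,1\}^d$, let $x^{(i)}$ be $x$ with bit $i$ flipped, and let $\bar x$ be $x$ with all bits flipped. Enflo's inequality [3] says that every map $g$ from $\{0,1\}^d$ to a Hilbert space satisfies, for uniformly random $x$,
$$\mathbb E\,\|g(x)-g(\bar x)\|^2\le\sum_{i=1}^d\mathbb E\,\|g(x)-g(x^{(i)})\|^2.\tag{3}$$
For the standard proof, expand $g(x)=\sum_{S\subseteq[d]}(-1)^{\sum_{i\in S}x_i}\,\hat g(S)$. By Parseval, the left side is $4\sum_{|S|\text{ odd}}\|\hat g(S)\|^2$ and the right side is $4\sum_S|S|\,\|\hat g(S)\|^2$.

Let $d$ be the largest integer with $d(d+3)/2\le n$. Then $d\ge1$, and $n\le\frac12(d+1)(d+4)-1\le4d^2$. For $x\in\{0,1\}^d$, the numbers
$$1+x_1,\quad 2+x_2,\quad\dots,\quad d+x_d$$
sum to at most $n$. Complete them with parts equal to $1$ to a partition $\lambda^x$ of $n$. Changing $x_i$ from $0$ to $1$ lengthens column $i+1$ by one cell, shortens column $1$ by one cell, and leaves the other columns unchanged. Column $1$ has weight zero in $B$, so
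$$B(\lambda^x,\lambda^y)=\sum_{i=1}^d i\,|x_i-y_i|.$$
Lemma 4 gives $B/3\le q^*\le B$, and hence
$$q^*\bigl(\lambda^x,\lambda^{x^{(i)}}\bigr)\le i,\qquad q^*\bigl(\lambda^x,\lambda^{\bar x}\bigr)\ge\frac{d(d+1)}6.$$

Let $f$ embed $\mathcal K_n$ into a Hilbert space with distortion $D$, scaled so that $q^*(\lambda,\mu)\le\|f(\lambda)-f(\mu)\|\le D\,q^*(\lambda,\mu)$. Applying (3) to $g(x)=f(\lambda^x)$ gives
$$\Bigl(\frac{d(d+1)}6\Bigr)^2\le D^2\sum_{i=1}^d i^2=D^2\,\frac{d(d+1)(2d+1)}6.$$
Therefore
$$D^2\ge\frac{d(d+1)}{6(2d+1)}\ge\frac d{12}\ge\frac{\sqrt n}{24},$$
and $D\ge\frac15n^{1/4}$. This completes the proof of Theorem 1. ∎

## 5. A remark on the best constant

Nothing above depends on this section. We do not determine the best constant in Theorem 2, but the value proposed in [1] can be ruled out. Conjecture 7.2 of [1] asks whether the minimum of $\mathcal E(v)\sqrt n/\|v\|_1^2$, over $v=u_\lambda-u_\mu$ with $\lambda\ne\mu$ partitions of $n$, tends to $2/3$. Adding two of the "chirps" of [1, §7] shows that it does not.

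For even $m$, let $w_m$ consist of the first $m$ terms of $(0,2,2,-4,-4,6,6,\dots)$, followed by zeros. Its non-zero jumps $w_m(s)-w_m(s+1)$ are $\pm2s$ at each odd $s<m$, and $\pm m$ at $s=m$. Put $v=w_m+w_{3m}$. For each jump $+ks$ of $v$ at $s$, with $k>0$, give $\lambda$ exactly $k$ parts of size $s$. For each jump $-ks$, give them to $\mu$ instead. Then $v=u_\lambda-u_\mu$. Since $v(1)=0$, both partitions have size $n=\mathrm{TV}(v)/2\sim\frac52m^2$.

We have $|v(s)|=2s+O(1)$ for $s\le m$, and $|v(s)|=s+O(1)$ for $m<s\le3m$. Hence $\|v\|_1\sim5m^2$ and $\mathcal E_1(v)\sim10m^3$. The partial sums of $w_m$ and $w_{3m}$ up to even positions are all $0$ or $2$. So the sum of $v$ over any dyadic interval of length at least $2$ has absolute value at most $4$, which gives $\sum_{h\ge2}\mathcal E_h(v)=O(m)$. As $m\to\infty$,
$$\frac{\mathcal E(v)\sqrt n}{\|v\|_1^2}\ \longrightarrow\ \sqrt{\frac25}\ <\ \frac23.$$
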